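# On Depth and Confluence in P Systems with Active Membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** P systems with active membranes are trees of compartments that can duplicate whole subtrees in one step. In polynomial time, confluent systems are known to decide exactly PSPACE. We determine how the power of the model depends on the depth of the tree and on confluence. Confluent systems of depth $d$ decide exactly $\mathsf{P}^{\mathsf{C}_d\mathsf{P}}$, so constant depth gives the counting hierarchy, as conjectured by Leporati, Manzoni, Mauri, Porreca and Zandron. The characterization extends to depths that grow with the input, and shows that confluent systems can be made deterministic at the same depth. Non-confluent systems decide exactly NEXP, already at depth two and without inward communication.

## 1 Introduction

Parallel machines that can create exponentially many processors tend to capture PSPACE in polynomial time. Their power is less well understood when the shape of the processor network is restricted. Membrane computing is a standard setting for this question (see [15] for an overview). Păun's *P systems with active membranes* [14] are trees of nested compartments that rewrite objects, pass them to adjacent compartments, and divide.

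In this paper we determine the polynomial-time power of this model as a function of two parameters. The first is the *depth* of the tree. The second is *confluence*, the usual requirement that all computations on an input give the same answer. A non-confluent system accepts if at least one of its computations does.

Consider three nested membranes, as in Figure 1. The innermost one divides $m$ times, producing one membrane for each $y\in\{0,1\}^m$. Then the middle one divides $m$ times, producing a copy of its entire subtree for each $x\in\{0,1\}^m$. Each $x$ is sent down, the leaves evaluate a formula $\varphi(x,y)$, and each inner node takes the majority of the answers of its children. The system decides whether, for most $x$, the formula holds for most $y$. So one level of nesting can evaluate one counting quantifier.

```
  0              0                       0
  |              |                   /       \
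  1      ==>     1       ==>      x=0         x=1
  |            /   \             /   \       /   \
  2          y=0   y=1         y=0   y=1   y=0   y=1
```
*Figure 1. Two rounds of division in a system of depth two, for $m=1$.*

Leporati, Manzoni, Mauri, Porreca and Zandron [5] proved that confluent systems of constant depth decide every language in the counting hierarchy CH. They conjectured that CH is also an upper bound, and asked for a characterization of the depths between constant and linear [9]. The difficulty is that a system need not stop after one pass. Information can travel down and up polynomially many times, while division and dissolution reshape the tree, and a direct simulation spends new quantifiers on every pass.

We show that the number of passes does not matter: depth $d(n)$ has exactly the power of polynomial time with an oracle for $d(n)$ nested majority quantifiers. This proves the conjecture, level by level, and answers the question for non-constant depth. It also makes every confluent family deterministic without increasing its depth. The lack of a general determinization result is pointed out in [15].

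We then turn to non-confluent systems. At depth one they decide exactly PSPACE [7, 10], and [10] asks whether this upper bound extends to deeper systems with non-elementary division. It does not, unless PSPACE = NEXP. We show that every depth from two upwards gives exactly NEXP.

*Related work.* Confluent systems characterize P at depth zero [23], $\mathsf{P}^{\#\mathsf{P}}$ at depth one [4], and PSPACE at unbounded depth [19, 1, 20]. To our knowledge, PSPACE was the best upper bound at every depth $d\ge2$, and the best lower bound for non-confluent systems. For constant depth the confluent lower bound is due to [5]. We prove it again because we need it for growing depth and for deterministic systems.

Our proofs use several known techniques. Membranes are named by their division history, as in [20]. The receivers of an object are described by a range of names, as in the depth-one simulation of [4]. Guessing counts and verifying them by exact counting goes back to Torán [21]. Delpy, Muscholl and Sutre [3] replace subtrees of a rendez-vous system by interface summaries whose size does not depend on their height. Their summaries are finite automata, and ours are vectors of counts. Timers, signalling through charges, and comparing numbers by absorbing objects are standard in membrane programming [16, 5, 8].

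The rules of our membrane construction are listed in the appendix.

## 2 Definitions

**Definition 2.1.** A *P system* (with active membranes) $\Pi$ consists of a finite alphabet of *objects*, a rooted unordered tree $\mu$ of *membranes* with distinct labels, an initial multiset of objects for each membrane, and a finite set of rules of the following forms.

| Type | Rule |
|---|---|
| evolution | $[a\to u]_h^\alpha$ |
| send-in | $a\,[\ ]_h^\alpha\to[b]_h^\beta$ |
| send-out | $[a]_h^\alpha\to[\ ]_h^\beta\,b$ |
| dissolution | $[a]_h^\alpha\to b$ |
| elementary or weak division | $[a]_h^\alpha\to[b]_h^\beta\,[c]_h^\gamma$ |
| strong division | $[H_1^+\,H_2^-]_h^\alpha\to[H_1^\delta]_h^\beta\,[H_2^\eta]_h^\gamma$ |

Here $a,b,c$ are objects, $u$ is a multiset of objects, $h$ is a label, and $H_1,H_2$ are non-empty multisets of labels. Superscripts are *charges* in $\{+,-,0\}$.

The root is the *skin*, and a membrane without children is *elementary*. The *depth* of $\Pi$ is the number of edges on a longest branch of $\mu$. The size $|\Pi|$ is the length of a description that lists all membranes, objects and rules one by one.

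A *configuration* is a tree of membranes, each with a label, a charge and a multiset of objects, taken up to isomorphism. Initially the tree is $\mu$ and all charges are $0$. A rule applies to a membrane with label $h$ and charge $\alpha$, called its *subject*.

- Evolution replaces an object $a$ by $u$.
- Send-in takes $a$ from the parent and puts $b$ in the subject. Send-out takes $a$ from the subject and puts $b$ in the parent. Both set the charge of the subject to $\beta$.
- Dissolution replaces $a$ by $b$, removes the subject, and gives its objects and children to its parent.
- Weak division replaces the subject by two *offspring* with charges $\beta$ and $\gamma$. The object $a$ becomes $b$ in the first and $c$ in the second. Everything else inside the subject, including subtrees, is duplicated. Elementary division is the same, but requires an elementary subject.
- Strong division requires the labels of the positive children to form $H_1$, and those of the negative children to form $H_2$. The former go to the first offspring with charge $\delta$, and the latter go to the second with charge $\eta$. Everything else is duplicated.

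The skin is the subject of evolution and send-out rules only, and objects that leave it never return. All rules except evolution are *blocking*: they *occupy* their subject. We adopt the convention that a strong division also occupies the charged children.

A *step* chooses a maximal multiset of rule instances, applicable in the current configuration, in which no object is used twice and no membrane is occupied twice. The used objects are removed and the products of evolution are added. Then the blocking rules are carried out from the leaves to the root. Thus a membrane divides or dissolves after everything inside it has been updated. A computation halts when no rule applies, and we pad halted computations with empty steps.

**Remark 2.2.** The depth $d$ never increases. A step makes at most $2^d$ copies of any membrane or object, and evolution replaces an object by at most $|\Pi|$ objects. After $t$ steps there are therefore at most $(2^d|\Pi|)^{t+1}$ membranes, and at most as many objects. These numbers have polynomially many bits in $|\Pi|$ and $t$.

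A *recognizer* is a P system in which every computation halts, and the skin sends out one of the objects $\mathsf{yes}$ and $\mathsf{no}$ in the last step and neither of them earlier. It *accepts* if some computation sends out $\mathsf{yes}$. It is *confluent* if all computations give the same answer, and *deterministic* if every reachable configuration has at most one successor.

A family $(\Pi_w)_{w\in\{0,1\}^*}$ of recognizers decides the set of $w$ such that $\Pi_w$ accepts. It is *semi-uniform* if $w\mapsto\Pi_w$ is computable in polynomial time. It is *uniform* if $\Pi_w$ is obtained from a system computed from $1^{|w|}$ by adding a multiset computed from $w$ to a designated membrane, both in polynomial time. We only consider families in which all computations have length polynomial in $|w|$.

A *depth bound* is a function $d$ such that $1^n\mapsto1^{d(n)}$ is computable in polynomial time. We write
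$$\mathsf{DMC}(d)\subseteq\mathsf{PMC}(d)\subseteq\mathsf{NPMC}(d)$$
for the classes decided by deterministic, confluent and arbitrary families in which $\Pi_w$ has depth at most $d(|w|)$. Our upper bounds on these classes hold for semi-uniform families with all rule types. Our lower bounds hold for uniform families without dissolution and with only one of weak and strong division, whichever is preferred. So our characterizations do not depend on these choices.

A *majority formula* with $d$ quantifiers is an expression
$$\mathsf{M}z_1\cdots\mathsf{M}z_d\ C(z_1,\dots,z_d),$$
where $C$ is a Boolean circuit, each $z_i$ is a block of variables, and $\mathsf{M}z$ means "for more than half of the values of $z$". A language is in $\mathsf{P}^{\mathsf{MAJ}[d]}$ if it is decided by a polynomial-time oracle machine that, on inputs of length $n$, asks for the truth of majority formulas with at most $d(n)$ quantifiers. The number of quantifiers corresponds to the number of thresholds in the machines of Parberry and Schnitger [13].

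The counting hierarchy is defined by $\mathsf{C}_0\mathsf{P}=\mathsf{P}$, $\mathsf{C}_{d+1}\mathsf{P}=\mathsf{PP}^{\mathsf{C}_d\mathsf{P}}$ and $\mathsf{CH}=\bigcup_d\mathsf{C}_d\mathsf{P}$. We use its quantifier characterization.

**Theorem 2.3** ([22, 21], see also [2])**.** *For constant $d\ge1$, truth of majority formulas with $d$ quantifiers is $\mathsf{C}_d\mathsf{P}$-complete. Hence $\mathsf{P}^{\mathsf{MAJ}[d]}=\mathsf{P}^{\mathsf{C}_d\mathsf{P}}$ for every constant $d\ge0$.*

The following table places our results among the known ones.

| Depth | Confluent | Non-confluent |
|---|---|---|
| $0$ | P [23] | NP [18] |
| $1$ | $\mathsf{P}^{\#\mathsf{P}}$ [4] | PSPACE ([7, 10], Lem. 4.4) |
| constant $d\ge2$ | $\mathsf{P}^{\mathsf{C}_d\mathsf{P}}$ (Cor. 3.8) | NEXP (Thm. 4.3) |
| $d(n)\ge2$ | $\mathsf{P}^{\mathsf{MAJ}[d]}$ (Thm. 3.7) | NEXP (Thm. 4.3) |
| unbounded | PSPACE [19, 1, 20] | NEXP (Thm. 4.3) |

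Depth one is a boundary case. The skin does not divide, so at that depth every division is elementary. Two is the least depth at which a membrane can be duplicated together with its children.

## 3 Confluent P systems

We relate P systems to majority formulas through an intermediate model, tree programs. All translations in this section preserve the depth exactly.

### 3.1 Tree programs

A tree program acts on a tree whose nodes hold Boolean registers. Initially the tree is a path with levels $0,\dots,d$, and the root holds the input word.

**Definition 3.1.** A *tree program* of depth $d$ is a finite sequence of instructions. Each instruction has a level $i$ and is executed at once by all nodes on that level. It reads registers that already have a value, and writes a fresh register $x$. The instructions are:

- $x:=c$ and $x:=f(y,z)$, for a Boolean constant $c$ or a binary Boolean function $f$;
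- $x:=\mathsf{parent}(y)$, for $i\ge1$, which copies register $y$ of the parent;
- $x:=\mathsf{maj}(y)$ and $x:=\mathsf{or}(y)$, for $i<d$, which test whether more than half of the children, respectively at least one child, have $y=1$;
- $\mathsf{fork}\ x$, for $i\ge1$, which replaces the node and its subtree by two copies, with $x=0$ and $x=1$;
- $\mathsf{guess}\ x$, with which each node chooses its own value of $x$.

The last instruction has level $0$, and its register is the output.

A program is *static*, of width $m\ge1$, if it starts with $m$ forks on each of the levels $1,\dots,d$, and the rest of it, the *body*, contains no fork, guess or $\mathsf{or}$. The body runs on the complete $2^m$-ary tree, in which each non-root node holds its *index* in $\{0,1\}^m$.

By the usual translation of Turing machines into circuits, the nodes on a level can perform any polynomial-time computation on their registers. We use this freely.

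### 3.2 From majority formulas to tree programs and back

The first direction follows Figure 1. Take an oracle machine for a language in $\mathsf{P}^{\mathsf{MAJ}[d]}$. By adding dummy queries, quantifiers and variables, we may assume that the number of queries depends only on $n$, and that each query has exactly $d(n)$ blocks of $m(n)$ variables.

The root of a static program of width $m(n)$ simulates the machine. For each query, the circuit $C$ and the indices along each branch are copied down to the leaves. The leaf on the branch $z_1,\dots,z_d$ evaluates $C(z_1,\dots,z_d)$. One majority instruction per level then returns the answer to the root.

**Lemma 3.2.** *Every language in $\mathsf{P}^{\mathsf{MAJ}[d]}$ is decided, on inputs of length $n$, by a static program of depth $d(n)$ that is computable from $1^n$ in polynomial time.*

For the converse we must evaluate any number of passes with only $d$ quantifiers. We describe a subtree by all the counts that it ever reports to its root. This description has the same length on every level, and a single equality verifies it.

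Fix a static program of depth $d$ and width $m$, and an input. We turn the input into constant instructions at the start of the body. By inserting copy instructions, we may assume that $\mathsf{parent}$ and $\mathsf{maj}$ read only registers written in the body. Let the body be $I_0,\dots,I_{r-1}$, where $I_t$ writes $x_t$. Let $J_i$ be the set of $t$ such that $I_t$ is a majority instruction on level $i$, and write this instruction as $x_t:=\mathsf{maj}(x_{s(t)})$.

The *trace* of a node is the word $\tau\in\{0,1\}^r$ in which $\tau[t]$ is its value of $x_t$ if $I_t$ is on its level, and $0$ otherwise. A subtree reads nothing from outside except the registers of its parent. So for $i\ge1$, an index $y$ and an *arbitrary* word $\sigma\in\{0,1\}^r$, we can run the body on the subtree of a level-$i$ node with index $y$, answering its reads of the parent's $x_s$ by $\sigma[s]$. Let $\mathrm{tr}_i(\sigma,y)$ be the resulting trace of this node.

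Put $B=2^{m+1}$ and $K=B^r$. Define $S_d(\sigma)=0$ and, for $i<d$,
$$S_i(\sigma)=\sum_{t\in J_i}B^t\sum_{y\in\{0,1\}^m}\mathrm{tr}_{i+1}(\sigma,y)[s(t)].$$
Each inner sum is smaller than $B$. Hence $0\le S_i(\sigma)<K$, and digit $t$ of $S_i(\sigma)$ in base $B$ is the number of votes that a node with trace $\sigma$ receives at $I_t$. Instructions read only earlier registers, so
$$\text{digit } t \text{ of } S_i(\sigma)\text{ depends only on }\sigma[0],\dots,\sigma[t-1].\tag{1}$$

Let $i\ge1$. A pair $(\tau,a)$ with $\tau\in\{0,1\}^r$ and $0\le a<K$ is *locally correct* for $(i,\sigma,y)$ if the following hold for every $t$:

- if $I_t$ is not on level $i$, then $\tau[t]=0$;
- if $I_t$ is a constant, a gate or a parent read on level $i$, then $\tau[t]$ is the value that it computes from $y$, $\sigma$ and the earlier bits of $\tau$;
- if $t\in J_i$, then $\tau[t]=1$ exactly when digit $t$ of $a$ exceeds $2^{m-1}$.

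This can be checked in polynomial time.

**Lemma 3.3.** *For all $i\ge1$, $\sigma$ and $y$, exactly one pair $(\tau,a)$ is locally correct for $(i,\sigma,y)$ and satisfies $S_i(\tau)=a$. In this pair, $\tau=\mathrm{tr}_i(\sigma,y)$.*

*Proof.* Let $\tau^*=\mathrm{tr}_i(\sigma,y)$. In the run that defines $\tau^*$, a child with index $y'$ has trace $\mathrm{tr}_{i+1}(\tau^*,y')$. So $(\tau^*,S_i(\tau^*))$ is locally correct.

Now let $(\tau,a)$ be locally correct with $S_i(\tau)=a$, and suppose that $\tau$ and $\tau^*$ agree before position $t$. By (1), the numbers $a$ and $S_i(\tau^*)$ have the same digit $t$. In each of the three cases of local correctness we obtain $\tau[t]=\tau^*[t]$. By induction $\tau=\tau^*$, and this determines $a$. ∎

For $i<d$, let $W_i(\sigma,y,\tau,a)=\sum_{t\in J_i}B^t\,\tau[s(t)]$ if $(\tau,a)$ is locally correct for $(i+1,\sigma,y)$, and $W_i(\sigma,y,\tau,a)=0$ otherwise. This weight is smaller than $K$ and computable in polynomial time. Writing $[\![\cdot]\!]$ for a truth value, Lemma 3.3 gives
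$$S_i(\sigma)=\sum_{y,\tau,a}W_i(\sigma,y,\tau,a)\cdot[\![S_{i+1}(\tau)=a]\!].\tag{2}$$

We now turn (2) into one majority quantifier. A *question of level $i$* is one of the constants true and false, or a statement "$S_i(\sigma)\ge\theta$" or "$S_i(\sigma)<\theta$" with $0\le\theta\le K$. Questions are closed under negation. Let $N=2^{m+r}K^2$. To each question $q$ of level $i<d$ we associate a list of $4N$ questions of level $i+1$, such that $q$ holds exactly when more than $2N$ of them hold.

If $q$ is a constant, the list repeats it. Otherwise $q$ concerns some $S_i(\sigma)$. For each of the $N$ tuples $(y,\tau,a,k)$ with $0\le k<K$ we take two questions:

- if $k<W_i(\sigma,y,\tau,a)$, we take "$S_{i+1}(\tau)\ge a$" and "$S_{i+1}(\tau)<a+1$";
- otherwise, we take true and false.

At least one question in each pair holds. Both hold exactly when the first case applies and $S_{i+1}(\tau)=a$. By (2), exactly $N+S_i(\sigma)$ of these $2N$ questions hold. We complete the list as follows, which is possible because $\theta\le K\le N$.

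- If $q$ is "$S_i(\sigma)\ge\theta$", we append $2N$ constants, of which $N-\theta+1$ are true. The list has $2N+1+S_i(\sigma)-\theta$ true entries.
- If $q$ is "$S_i(\sigma)<\theta$", we negate the first $2N$ questions and append $2N$ constants, of which $N+\theta$ are true. The list has $2N+\theta-S_i(\sigma)$ true entries.

In both cases the number of true entries exceeds $2N$ exactly when $q$ holds.

The number $4N$ is a power of two, so we can index the list by words $z$ of length $\log_2(4N)$. Its $z$-th entry $\mathrm{next}(q,z)$ is computable in polynomial time. Questions of level $d$ can be evaluated directly, since $S_d=0$. Thus a question $q$ of level $0$ is equivalent to
$$\mathsf{M}z_1\cdots\mathsf{M}z_d\ \ \mathrm{next}(\cdots\mathrm{next}(q,z_1)\cdots,z_d)\text{ holds}.$$
One polynomial bounds the length of questions on all levels. So the circuit in this formula has polynomial size, even when $d$ is not constant.

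Finally, we compute the trace of the root bit by bit. Only the instructions $I_t$ with $t\in J_0$ need the oracle. For such a $t$, let $\sigma$ be the part of the trace already known, padded with zeros. Binary search with questions of level $0$ finds $S_0(\sigma)$. By (1), its digit $t$ is the true number of votes.

**Lemma 3.4.** *Given a static program of depth $d$ and an input, its output can be computed in polynomial time with an oracle for majority formulas with $d$ quantifiers.*

### 3.3 From P systems to tree programs

Let $\Pi$ be a recognizer of depth at most $d$ whose computations have at most $T$ steps, numbered $0,\dots,T-1$. We construct a static program of depth $d$ that follows one computation of $\Pi$. We first give an algorithm that runs on the changing membrane tree, and then run it on a fixed tree.

**Layouts.** The *layout* is a tree whose vertices are the current membranes and the *ghosts* of dissolved ones. Initially it is $\mu$. A membrane that dissolves stays in place as a ghost, and a division copies the ghosts below its subject along with everything else. A strong division first copies the whole subtree, and then deletes from each copy the charged children that belong to the other offspring, with their subtrees.

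A vertex labelled $h$ is thus always on the level that $h$ has in $\mu$. The parent of a membrane in the configuration is its nearest proper ancestor that is not a ghost. We write $\mathrm{In}(v)$ for the set of children of the membrane $v$ in the configuration.

Each vertex has a *name* $(h,x)$, where $h$ is its label and $x\in\{0,1\}^T$ is initially $0^T$. When a vertex divides at step $t$, we set $x[t]=1$ in its second offspring. Names do not change otherwise, even when an ancestor divides. Siblings in the layout therefore have distinct names. The sequence of names from the root to a vertex identifies it. We encode this sequence as an integer smaller than $2^\ell$, the *address* of the vertex, with $\ell$ polynomial.

The *data* of a vertex are its name, a ghost flag, its charge and its multiplicities in binary. They have polynomial size by Remark 2.2. Our algorithm uses three operations: local computation, reading from the parent in the layout, and summing an integer over the children in the layout.

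With one downward sweep, every vertex can compute its address, and every membrane $v$ can *announce* a word to $\mathrm{In}(v)$, with ghosts passing on what they read. With one upward sweep, every membrane $v$ can *collect* a sum over $\mathrm{In}(v)$: a membrane reports its own value, and a ghost reports the sum that it receives.

**Choosing the rules.** A membrane is *free* if no rule chosen so far in the current step occupies it. The choice has three stages.

1. Each membrane $v$ collects the number of members of $\mathrm{In}(v)$ of each label and charge. It gives each of its objects the first applicable evolution rule, if there is one.

2. For the levels $0,\dots,d$ in turn, each free membrane $v$ takes the first send-out, dissolution or division rule that is applicable with its unused objects, if there is one. The counts from stage 1 decide whether elementary and strong divisions apply. A strong division is announced, and occupies the charged members of $\mathrm{In}(v)$. These were free, because they lie on deeper levels and only $v$ can occupy them before their turn.

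3. The send-in rules are treated one after another. For the rule $a[\ ]_h^\alpha\to[b]_h^\beta$, let $v$ have $k$ unused copies of $a$. Call a member of $\mathrm{In}(v)$ *eligible* if it is free and has label $h$ and charge $\alpha$. Let $e(\theta)$ be the number of eligible members with address below $\theta$. The membrane $v$ obtains $e(\theta)$ by announcing $\theta$ and collecting. By binary search it finds the largest $\theta\le2^\ell$ with $e(\theta)\le k$, and announces it. The eligible members below $\theta$ take the rule.

In stage 3, the function $e$ starts at $0$ and grows in steps of at most one. So either all $k$ copies or all eligible members are used.

No object is used twice and no membrane is occupied twice. Every applicable instance is considered in some stage, and is skipped only if an object or a membrane that it needs has been used up. Choices are never undone, so the chosen multiset is maximal.

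**Updating the contents.** We process the levels $d,\dots,0$. The new contents of a membrane $v$ consist of its unused objects, the products of evolution, the object received by send-in if any, and what the members of $\mathrm{In}(v)$ deliver. A membrane that sends out delivers the object $b$ of its rule. A membrane that dissolves delivers $b$ and its own new contents. Other membranes deliver nothing. The deliveries are collected one object type at a time. Charges and ghost flags are then updated according to the communication and dissolution rules. Only the divisions remain to be carried out.

**Running on a fixed tree.** A static program cannot copy a subtree. Instead, it simulates all future copies from the start. We reserve the word *node* for the tree of the program. An index is a triple $(f,h,y)$, where $f$ is a bit, $h$ is a code for a label, and $y\in\{0,1\}^T$.

Each node either *follows* a vertex and holds its data, or is *idle*. The root follows the skin, and children of idle nodes are idle. Before step $t$ we maintain the following invariant.

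> (I) Let the node $p$ follow the vertex $v$. Then every child of $p$ is idle or follows a child of $v$ in the layout. Moreover, a child of $v$ named $(h,x)$ is followed by every child of $p$ with an index $(0,h,y)$ such that $y$ agrees with $x$ before position $t$.

Initially, a child of $p$ with index $(0,h,y)$ follows the child of $v$ labelled $h$, if there is one. All other children of $p$ are idle.

Local computations and parent reads are performed directly by the nodes. For sums, call a node a *delegate* if its index is $(0,h,x)$, where $(h,x)$ is the name of the vertex that it follows. By (I), each child of $v$ has exactly one delegate among the children of $p$. So $p$ obtains the sum over the children of $v$ by letting only the delegates contribute.

Such sums reduce to majorities. It suffices to add single bits, since integers can be added position by position. Let $m$ be the length of an index, and suppose that $c$ delegates contribute a $1$. The node $p$ sends down a number $\theta\le2^{m-1}$. Its children with $f=0$ vote $1$ if they are among these delegates. Its children with $f=1$ vote $1$ if the rest of their index, read as a number, is at least $\theta$. There are $c+2^{m-1}-\theta$ votes, which is a majority exactly when $c>\theta$. Binary search gives $c$.

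It remains to carry out the divisions of step $t$. Let $p_1,\dots,p_i$ be the non-root nodes on a branch, following $v_1,\dots,v_i$, and let $y_j$ be the last component of the index of $p_j$. A copy of $v_i$ after the step is determined by a choice of offspring for each $v_j$ that divides. We let $p_i$ follow the copy selected by the bits $y_j[t]$, where $0$ selects the first offspring. If a strong division deletes this copy, then $p_i$ becomes idle. One downward sweep gives $p_i$ these bits, together with the rules that occupy $v_1,\dots,v_i$ and their charges before the step. From these it determines whether its copy is deleted, and otherwise computes the data of the copy.

The first part of (I) is clearly preserved. For the second part, let $p$ follow $v$ before the step and $v'$ after it. Let $u'$ be a child of $v'$, named $(h,x')$. It stems from a child $u$ of $v$ whose name agrees with $(h,x')$ before position $t$. Let $q$ be a child of $p$ with index $(0,h,y)$, where $y$ agrees with $x'$ up to and including position $t$. By (I), the node $q$ follows $u$ before the step. If $u$ does not divide, then $u'$ is its only copy below $v'$. If $u$ divides, then $y[t]=x'[t]$ selects $u'$. In both cases $q$ follows $u'$ after the step.

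The program repeats this $T$ times, and outputs whether the skin has sent out $\mathsf{yes}$. Each step takes polynomially many sweeps, and each sweep takes polynomially many instructions.

**Lemma 3.5.** *Let $\Pi$ be a recognizer of depth at most $d$ whose computations have at most $T$ steps. In time polynomial in $|\Pi|$, $d$ and $T$, one can construct a static program of depth $d$ whose output is the answer of some computation of $\Pi$.*

### 3.4 From tree programs to P systems

We represent each node by a membrane and each register by an object. Objects carry time stamps, so all membranes execute the same instruction at the same time. A membrane reads one of its registers by writing it into its charge, and a fork is a division.

To compute a majority, a membrane keeps as many identical auxiliary membranes as it has children in the program. Each positive vote produces two tokens, and each auxiliary membrane absorbs one token. Some token remains exactly when more than half of the votes are positive. Since the absorbers are identical, the outcome of this step is unique. Appendix A gives the rules and proves the following lemma.

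**Lemma 3.6.** *From a tree program of depth $d$ one can construct in polynomial time a recognizer of depth $d$ with polynomial running time. The input word is given as a multiset in the skin, and the possible answers are exactly the possible outputs of the program. The recognizer uses no dissolution, and only one of weak and strong division, which may be chosen freely. Moreover:*

1. *if the program has no guess, the recognizer is deterministic;*
2. *if the program has no parent read and no majority, the recognizer has no send-in rule.*

Lemmas 3.2 and 3.6 give $\mathsf{P}^{\mathsf{MAJ}[d]}\subseteq\mathsf{DMC}(d)$. In a confluent recognizer every computation has the correct answer, so Lemmas 3.5 and 3.4 give $\mathsf{PMC}(d)\subseteq\mathsf{P}^{\mathsf{MAJ}[d]}$. We have proved:

**Theorem 3.7.** *For every depth bound $d$,*
$$\mathsf{DMC}(d)=\mathsf{PMC}(d)=\mathsf{P}^{\mathsf{MAJ}[d]}.$$

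Together with Theorem 2.3, this settles the conjecture.

**Corollary 3.8.** *For every constant $d$, confluent P systems of depth $d$ decide exactly $\mathsf{P}^{\mathsf{C}_d\mathsf{P}}$ in polynomial time. Confluent systems of constant depth decide exactly $\mathsf{CH}$. In particular, they can solve QSAT if and only if $\mathsf{CH}=\mathsf{PSPACE}$.*

## 4 Non-confluent P systems

In this section we show that, without confluence, nothing is gained beyond depth two, and that depth two already gives NEXP.

### 4.1 Lower bound for non-confluent systems

Exponentially many leaves can together guess a word of exponential length. At depth one, only a single membrane can inspect this word. At depth two, that membrane can divide *after* the guess. All its offspring then hold the same word, and each can check a different constraint on it.

We use the NEXP-completeness of succinct 3SAT. A literal is written as a word $ub$, where $u$ names a variable and the bit $b$ is the value that makes the literal true.

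**Theorem 4.1** ([12], see [11, Chapter 20])**.** *For every $L\in\mathsf{NEXP}$ there are a polynomial $m=m(|w|)$ and a polynomial-time function that maps $w$ and $c\in\{0,1\}^m$ to three words $\lambda_1,\lambda_2,\lambda_3\in\{0,1\}^{m+1}$, with the following property. We have $w\in L$ if and only if there is a map $A:\{0,1\}^m\to\{0,1\}$ such that, for every $c$, one of the three words has the form $uA(u)$.*

For inputs $w$ of length $n$ we use the following program of depth two.

1. The node on level 1 guesses a word $w'\in\{0,1\}^n$. The root has only one child, so it can read $w'$ with $\mathsf{or}$ instructions. It records whether $w'=w$.
2. Level 2 forks $m$ times and then guesses one bit. The leaf with index $u$ now holds a word $uA(u)$. Every map $A$ can arise in this way.
3. Level 1 forks $m$ times. The node with index $c$ computes $\lambda_1,\lambda_2,\lambda_3$ from $w'$ and $c$.
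4. Each leaf guesses whether it is *selected*. For each position $j$ and bit $b$, level 1 uses an $\mathsf{or}$ to compute the bit $o_{j,b}$, which says that some selected child has $b$ in position $j$ of its word. A node on level 1 is *satisfied* if there is $k\in\{1,2,3\}$ such that $o_{j,b}=[\![\lambda_k[j]=b]\!]$ for all $j$ and $b$.
5. The root outputs $1$ if $w'=w$ and no child is unsatisfied.

Forks copy subtrees, so after step 3 the children of every node on level 1 represent the same map $A$. The test in step 4 succeeds for $k$ exactly when at least one child is selected and every selected child holds $\lambda_k$.

If the output is $1$, then $w'=w$ and, for every $c$, some $\lambda_k$ has the form $uA(u)$. Hence $w\in L$. Conversely, if $w\in L$, the program can guess $w'=w$ and a satisfying map $A$, and select below each $c$ one leaf that holds a true literal. The output is then $1$.

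The program is computable from $1^n$ in polynomial time, and it has no parent read and no majority. Lemma 3.6 yields:

**Lemma 4.2.** *Every language in $\mathsf{NEXP}$ is decided in polynomial time by a uniform family of P systems of depth two, without send-in and dissolution rules.*

By contrast, confluent systems without send-in rules characterize $\mathsf{P}^{\mathsf{NP}}$, even with weak division and unbounded depth [6].

### 4.2 Upper bounds for non-confluent systems

The matching upper bound is a direct simulation, in the manner of [17]. By Remark 2.2, every configuration reached in polynomial time can be written out in exponential space, object by object. A nondeterministic machine guesses the rule, if any, for each object and each membrane. It checks that this choice is valid and that no single instance can be added, and then builds the next configuration. This takes exponential time. With Lemma 4.2 we obtain:

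**Theorem 4.3.** *For every depth bound $d$ with $d(n)\ge2$, we have $\mathsf{NPMC}(d)=\mathsf{NEXP}$. The same holds with no bound on the depth, and with send-in and dissolution rules forbidden.*

We finish by showing that this jump is due to non-elementary division. The next lemma is proved in [10] for systems without dissolution, and we adapt that argument.

**Lemma 4.4.** *Non-confluent families without weak and strong division decide exactly $\mathsf{PSPACE}$ in polynomial time, for every depth bound with $d(n)\ge1$.*

*Proof.* Uniform families of depth one already decide every language in PSPACE [7, 10], so we prove the upper bound. Let $T$ bound the running time of $\Pi$. The *core* of a configuration consists of the skin and the non-elementary membranes. We call the other membranes *leaves*. A leaf never joins the core, and a core membrane is never duplicated. So the core has at most $|\Pi|$ membranes, identified by their labels.

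We guess a table with an entry for each of the $T$ steps. An entry describes the core, with its charges and contents, and gives the number of instances of each rule whose subject is a given core membrane. For each core membrane $p$, it also gives three totals: the number of leaf children of $p$, the number of them that take each blocking rule, and the multiset that they deliver to $p$. The table has polynomial size by Remark 2.2.

An entry determines, in polynomial time, the unused objects of each core membrane, the next core with its numbers of leaf children, and the membranes that become leaves in this step. We check that the first entry matches the initial configuration, and that each entry matches the next. We check that the choice of rules is valid in the core, and cannot be extended by an instance whose subject is in the core. We also check that the skin sends out $\mathsf{yes}$.

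It remains to verify the totals. Given the table, the possible moves of a leaf depend only on its label, charge, contents and parent. It takes evolution rules and at most one blocking rule, in such a way that no instance with this leaf as subject can be added. For send-in rules this is tested against the unused objects of the parent. Its next parent is its nearest proper ancestor that does not dissolve.

The histories of the leaves form a forest of binary trees of height at most $T$. Its roots are the initial leaves and the membranes that become leaves later. We traverse this forest depth first, guess each move, and accumulate the totals for each step and each parent. We accept if they agree with the table.

An accepting computation provides guesses that pass all checks. Conversely, if all checks pass, then by induction on the step the table and the guessed moves form a computation that sends out $\mathsf{yes}$. The traversal uses polynomial space, and Savitch's theorem removes the nondeterminism. ∎

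## 5 Conclusion

We determined the polynomial-time power of P systems with active membranes at every depth. For confluent systems, each level of nesting is worth exactly one majority quantifier, and confluence gives no more than determinism. For non-confluent systems, depths zero, one and two give NP, PSPACE and NEXP, and further levels add nothing.

Our upper bounds also apply to systems without charges, but our lower bounds use charges throughout. It would be interesting to know which of them survive, at bounded depth, when charges are replaced by dissolution.

## A Formal construction for Lemma 3.6

The initial structure has nested *main* membranes labelled $0,\dots,d$. Each main membrane $i<d$ also contains two elementary membranes, a *switch* $i'$ and a *sink* $i''$. The depth is $d$.

The *timed* objects are the clocks $\kappa_t$ and the register objects $\langle x,v\rangle_t$, where $v\in\{0,1\}$ and $0\le t\le T_0$. Here $T_0+1$ is the total number of steps of the construction. Every membrane starts with $\kappa_0$. The input consists of one object $\langle x,v\rangle_0$ in the skin for each input register $x$ with value $v$.

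For all labels $h$, charges $\alpha,\beta$ and timed objects $o_t$ with $t<T_0$, we have the rules
$$[o_t\to o_{t+1}]_h^\alpha,\qquad[s_\beta]_h^\alpha\to[\ ]_h^\beta\,\#,\qquad[\#\to\varepsilon]_h^\alpha .$$
Thus $s_\beta$ sets the charge of its membrane by leaving it, and the junk object $\#$ disappears after one step. We say that $o$ *emits* $u$ in $h$ at some step if $u$ is added to the right-hand side of the evolution rule of $o$ for that label and step. Unless a charge is specified, this is done for all charges. A new register object is stamped with the time at which it appears, and we omit stamps from now on.

Each instruction is executed by a *block* of steps, numbered from $0$, whose length does not depend on the data. The auxiliary objects introduced in a block are private to it, so their rules cannot fire in other blocks. Between blocks we maintain the following invariant.

- The main membranes form the current tree of the program, and all charges are $0$.
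- A main membrane on level $i<d$ has $2^k$ main children, $2^k$ sinks and one switch, where $k$ is the number of forks so far on level $i+1$.
- Apart from junk, every membrane contains one clock and, if it is a main membrane, one object for each register of its node.

We now give the block for an instruction on level $i$.

**Constant and guess.** For $x:=c$, the clock emits $\langle x,c\rangle$ in $i$ at step 0. For $\mathsf{guess}\ x$, this rule is present in two versions, one for each value.

**Gate $x:=f(y,z)$.**

- Step 0: $\langle y,1\rangle$ emits $s_+$ in $i$.
- Step 1: $s_+$ leaves, if present. The charge is now $+$ if $y=1$, and $0$ otherwise.
- Step 2: $\langle z,v\rangle$ emits $\langle x,f(1,v)\rangle$ under charge $+$, and $\langle x,f(0,v)\rangle$ under charge $0$. The clock emits $s_0$ in $i$.
- Step 3: $s_0$ leaves.

**Parent read $x:=\mathsf{parent}(y)$.** Let $k$ be the number of forks so far on level $i$.

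- Step 0: $\langle y,v\rangle$ emits $e_{v,0}$ in $i-1$.
- Steps $1,\dots,k$: the rules $[e_{v,j}\to e_{v,j+1}e_{v,j+1}]_{i-1}^0$, for $j<k$, produce $2^k$ copies of $e_{v,k}$.
- Step $k+1$: the rule $e_{v,k}[\ ]_i^0\to[\langle x,v\rangle]_i^0$ applies.

There are as many copies as main children, so by maximality each main child receives exactly one.

**Majority $x:=\mathsf{maj}(y)$.** Consider a membrane on level $i$ with $2^k$ main children, of which $c$ have $y=1$.

- Step 0: $\langle y,1\rangle$ emits $p$ in $i+1$.
- Step 1: the rule $[p]_{i+1}^0\to[\ ]_{i+1}^0\,q$ applies.
- Step 2: the rule $[q\to bb]_i^0$ produces $2c$ copies of $b$. The clock emits $s_-$ in $i$.
- Step 3: the rule $b[\ ]_{i''}^0\to[\#]_{i''}^+$ absorbs $\min(2c,2^k)$ copies, and $s_-$ leaves.
- Step 4: the rule $[b]_i^-\to[\ ]_i^+\,\#$ applies if some $b$ remains.
- Step 5: the rule $[b\to\varepsilon]_i^+$ erases the other copies. In $i$, the clock emits $\langle x,1\rangle s_0$ under charge $+$, and $\langle x,0\rangle s_0$ under charge $-$. In $i''$, the clock emits $s_0$.
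- Step 6: the objects $s_0$ leave.

Some $b$ remains after step 3 exactly when $2c>2^k$. In that case all sinks of the membrane are positive until every $b$ is gone, so no further copy is absorbed. Hence $x=1$ exactly when more than half of the main children have $y=1$.

**Disjunction $x:=\mathsf{or}(y)$.** We use the majority block without its send-in rule. Some $b$ is then present at step 4 exactly when $c\ge1$.

**Fork.** The sinks of the parent are doubled: at step 0 the clock emits $g'$ in $(i-1)''$, and at step 1 the elementary division
$$[g']_{(i-1)''}^0\to[\#]_{(i-1)''}^0\,[\#]_{(i-1)''}^0$$
applies. If $i=d$, or if weak division is used, the clock also emits $g$ in $i$ at step 0, and step 1 applies
$$[g]_i^0\to[\langle x,0\rangle]_i^0\,[\langle x,1\rangle]_i^0 .$$
For $i=d$ this division is elementary. If $i<d$ and strong division is used, the clock instead emits $g$ in the switch $i'$ at step 0. Steps 1, 2 and 3 then apply, in this order,
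$$[g]_{i'}^0\to[g_0]_{i'}^+\,[g_1]_{i'}^-,$$
$$\big[\,[\ ]_{i'}^+\,[\ ]_{i'}^-\,\big]_i^0\to\big[\,[\ ]_{i'}^0\,\big]_i^0\ \big[\,[\ ]_{i'}^0\,\big]_i^0,$$
$$[g_v]_{i'}^0\to[\ ]_{i'}^0\,\langle x,v\rangle .$$
All other children are neutral, so they are duplicated, and each offspring keeps one switch. Switches are charged at no other time, so the strong division applies only here.

**Output.** After the last block, the output object $\langle x,v\rangle$ emits $\omega_v$ in the skin. In this step the remaining junk disappears, and all timed objects reach the stamp $T_0$, for which they have no rules. In the next step the skin sends out $\omega_1$ as $\mathsf{yes}$, or $\omega_0$ as $\mathsf{no}$, and the system halts.

Each block restores the invariant and has the effect of its instruction. By induction, the possible answers are exactly the possible outputs of the program. The numbers of steps, objects and rules are polynomial in $d$ and the size of the program, and the rules do not depend on the input.

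Outside guess blocks, the only choices concern which of several identical objects is used, and which sinks absorb a token in step 3 of a majority block. At that moment all sinks of a membrane are neutral and contain only a clock, so all choices give the same configuration. This proves item 1. Send-in rules occur only in the blocks for parent reads and majorities, which proves item 2. ∎
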